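\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ove}{\overline}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\AAA}{\widehat{\mathrm{AA}}}
\newcommand{\EEE}{\widehat{\mathrm{EE}}_6}
\newcommand{\Q}{\widehat{Q}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
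\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}

\title[Injective hulls of equivariant $\D$-modules]{On injective hulls of equivariant $\D$-modules\\ on spherical vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\H{o}rincz and Walther determined the quiver with relations that describes the equivariant $\D$-modules on an irreducible spherical vector space. We give a short proof of their theorem. It rests on one statement valid for all spherical vector spaces: after a Fourier transform normal to its support, a simple module becomes a polynomial ring, and its injective hull embeds in an explicit localization of that ring. In the irreducible case this forces the quiver to be a doubled forest, and most of the theorem follows by counting edges. No computer calculation is needed.
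\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When an algebraic group $G$ acts with finitely many orbits on a smooth complex variety $X$, the simple equivariant $\D_X$-modules are classified by local systems on the orbits. The extensions between them are harder to see. They are recorded by a finite quiver with relations, whose representations form a category equivalent to that of all coherent equivariant $\D_X$-modules.

L\H{o}rincz and Walther \cite[Theorem 5.2]{LW} found this quiver when $G$ is connected reductive and $X$ is an irreducible representation with an open Borel orbit. With two exceptions it is a disjoint union of doubled line quivers $\AAA_n$; the precise statement is Theorem \ref{thm:main} below. Related non-equivariant categories had been described by Braden and Grinberg \cite{BG} and by Nang \cite{Nang}. Dangodara \cite{Dan} has recently treated square matrices, for perverse sheaves with coefficients in any field.

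The proof in \cite{LW} goes through Kac's list \cite{Kac} entry by entry. It uses inductions on the size of matrices, a multiplicity-one theorem for characteristic cycles, local cohomology, Capelli operators and character formulas for simple modules. One relation, for $\Sp_4\otimes\GL_3$, is obtained from a Macaulay2 computation \cite[Lemma 5.14]{LW}.

We replace these tools by Proposition \ref{prop:key}. Let $S$ be a simple module supported on the closure of the orbit of $x$. Near that orbit, a Fourier transform embeds the injective hull of $S$ in $\CC[N_x^*]_{h_x}$. Here $N_x^*$ is the conormal space, and $h_x$ is a semi-invariant of the stabilizer of $x$. On Kac's list $h_x$ is always constant or irreducible. Hence $S$ has at most one neighbor with larger support, and the quiver is the double of a forest, with all $2$-cycles zero. For determinants and quadrics the forest has at most as many edges as the Bernstein--Sato polynomial has roots. Each root produces an edge, so nothing else can occur. The computer calculation is replaced by the remark that a determinantal variety is singular while a linear subspace is not.

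Several ingredients come from \cite{LW}: the injectivity of the ring of functions on the open orbit, its combination with the Fourier transform at the origin, and the filtration by powers of a semi-invariant. The chart in Lemma \ref{lem:chart} generalizes the chart $x_{11}\neq 0$ used there for matrices. We prove what we need of these, and assume no result of \cite{LW}. Our functor $\Phi$ is an algebraic form of Sato's microlocalization \cite{KS}, and the principle that extensions are governed by codimension one intersections of conormal varieties is familiar from \cite{GMV,MV}. As in \cite{LW}, we take Kac's list, the orbits in each case, and the classical Bernstein--Sato polynomials as known.

Section \ref{sec:prelim} fixes notation and recalls standard facts. Section \ref{sec:tech} contains the general argument. In Section \ref{sec:main} we apply it to Kac's list, and Section \ref{sec:remarks} comments on its scope.

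\section{Preliminaries}\label{sec:prelim}

The ground field is $\CC$. We fix a connected reductive group $G$ with Lie algebra $\mathfrak g$, a Borel subgroup $B$, and a \emph{spherical vector space} $X$, that is, a finite-dimensional representation with an open $B$-orbit. Then $B$, and hence $G$, has finitely many orbits \cite[Section 2.1]{Perrin}. The connected group of scalars permutes the $G$-orbits, so it preserves each of them. We write $\widehat G$ for the image of $G\times\CC^*$ in $\GL(X)$.

\subsection{Equivariant $\D$-modules}

Let $\md_G(\D_X)$ be the category of coherent strongly equivariant $\D_X$-modules. It is a full subcategory of the coherent modules, closed under subquotients. We use the following standard facts, in which $H$ need not be connected.

\begin{enumerate}
\item[(D1)] Each $M\in\md_G(\D_X)$ is regular holonomic, and its characteristic variety $\Ch M$ is a union of closures of conormal bundles $T^*_OX$ of orbits. The simple objects are the intermediate extensions of the irreducible equivariant local systems on orbits. On a homogeneous space, equivariant modules are the same as representations of the finite component group of a stabilizer \cite[Section 11.6]{HTT}.
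\item[(D2)] For a closed subgroup $H$ of a linear algebraic group $P$ and an $H$-module $N$, restriction to the fiber is an equivalence $\md_P(\D_{P\times_HN})\cong\md_H(\D_N)$ (the induction equivalence, cf.\ \cite{BL}).
\item[(D3)] The Fourier transform is an equivalence $\F\colon\md_H(\D_N)\to\md_H(\D_{N^*})$. It exchanges the structure sheaf with the simple module $\delta$ supported at the origin. If the Euler operator is locally finite on $M$, or equivalently on $\F M$, then $\Ch M=\Ch\F M$ in $N\times N^*$ \cite[Theorem 3.2]{HK}.
\end{enumerate}

For a finite-dimensional $G$-module $V$, the module $\D_X\otimes_{U(\mathfrak g)}V$ is equivariant for the diagonal action and represents the exact functor $\Hom_G(V,-)$. Every object is a quotient of such a module. So $\md_G(\D_X)$ has enough projectives and finitely many simples, its objects have finite length, and therefore $\md_G(\D_X)\cong\rep(\Q)$ for a finite quiver with relations $\Q$ \cite[Chapters II, III]{ASS}. The vertices of $\Q$ are the simples $S$, and the arrows are counted by $\Ext^1$ in $\md_G(\D_X)$. We write $I_S$ and $P_S$ for the injective hull and the projective cover. The multiplicity $[I_S:T]$ is the dimension of the space of paths from $T$ to $S$ modulo the relations.

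On equivariant perverse sheaves, compose Verdier duality with complex conjugation. The result is an anti-linear duality that fixes every simple, since representations of finite groups are unitary. By the Riemann--Hilbert correspondence, and because $[I_S:T]=\dim\Hom(P_T,I_S)=[P_T:S]$, we get
\begin{equation}\label{eq:sym}
\dim\Ext^1(S,T)=\dim\Ext^1(T,S),\qquad [I_S:T]=[I_T:S].
\end{equation}
Let $\Gamma$ be the graph on the simples with $\dim\Ext^1(S,T)$ edges between $S$ and $T$.

\subsection{Quivers}

The \emph{double} of a graph has two opposite arrows for each edge. Three quivers with relations from \cite{LW} will occur.
\begin{itemize}
\item $\AAA_n$ is the double of the line with $n\geq1$ vertices, with all $2$-cycles zero.
\item $\AAA_3^c$ is the double of the line with three vertices, with all paths of length two zero.
\item $\EEE$ is the double of the Dynkin diagram $E_6$. Its relations are the $2$-cycles and all paths of length two that use an arrow on the short arm.
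\end{itemize}

\begin{lemma}\label{lem:finite}
The quivers $\AAA_n$ and $\AAA_3^c$ have finitely many indecomposable representations.
\end{lemma}

\begin{proof}
As observed in \cite{LW}, they define string algebras, so every indecomposable is a string or a band module \cite[Section 3]{BR}. A string cannot cross an edge and return at once, since it would then contain a $2$-cycle, the inverse of one, or a letter next to its inverse. So there are finitely many strings and no bands.
\end{proof}

\section{Some techniques for spherical vector spaces}\label{sec:tech}

\subsection{Local structure}

Fix an orbit $O$. Let $\sigma$ be the product of the irreducible $B$-semi-invariant polynomials, taken up to scalars, that do not vanish identically on $O$. Put $U=\{\sigma\neq0\}$, and let $P\supseteq B$ be the stabilizer of the line $\CC\sigma$. We recall a well-known form of the local structure theorem.

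\begin{lemma}\label{lem:chart}
There are a point $x\in O$, a subgroup $H\subseteq P$, an $H$-module $N$ and a $P$-isomorphism $U\cong P\times_HN$ under which $x=[1,0]$ and $U\cap\ove O=P\times_H\{0\}$. The group $H/H^0$ is abelian, and $H$ has an open orbit in $N^*$.
\end{lemma}

\begin{proof}
Let $O^\circ$ be the open $B$-orbit in $O$. The ideal of $\ove O\setminus O^\circ$ in $\CC[\ove O]$ contains a non-zero $B$-semi-invariant, which lifts to one in $\CC[X]$ by complete reducibility. The irreducible factors of the lift divide $\sigma$, so $U\cap\ove O=O^\circ$.

By the theorem of Brion, Luna and Vust \cite{BLV} (see \cite[Section 2.3]{Perrin}), $U\cong P\times_LZ$ for a Levi subgroup $L$ of $P$ and a closed $L$-stable subvariety $Z\subseteq U$. Thus $Z$ is smooth and affine with a dense $L$-orbit, and $Z\cap\ove O$ is a closed orbit $Lx=L/H$ on which $B\cap L$ is transitive. By Luna's slice theorem \cite[Theorem 6.7]{PV}, a smooth affine $L$-variety with only constant invariants is a homogeneous vector bundle over its closed orbit. So $Z\cong L\times_HN$, with $H$ reductive.

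Since $H/(H\cap B)\cong L/(L\cap B)$ is connected, $H\cap B$ meets every component of $H$. Its commutator subgroup is unipotent, hence connected, so $H/H^0$ is abelian. Finally, $H^0$ has a dense orbit in $N$, and $N^*$ is the twist of $N$ by a Chevalley involution of $H^0$.
\end{proof}

\subsection{Fourier transform of injective hulls}

The space $N^*$ is the conormal space $N_x^*$ to $O$ at $x$. Put
\[
\Sigma_x=N_x^*\cap\bigcup_{O'\neq O}\ove{T^*_{O'}X},
\]
where $O'$ runs over the other orbits. This closed cone is stable under $\widehat G_x$. It is a proper subset of $N_x^*$, because $T_O^*X=G\cdot N_x^*$ lies in no other conormal variety. In particular,
\begin{equation}\label{eq:miss}
\Sigma_x\text{ is disjoint from any dense orbit of }\widehat G_x\times\CC^*\text{ in }N_x^*.
\end{equation}
Let $h_x$ be a reduced equation for the union of the hypersurfaces contained in $\Sigma_x$, with $h_x=1$ if there are none. These definitions make sense at every point of $O$, and are compatible with the action of $G$.

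By (D2) and (D3) we have an exact functor
\[
\Phi\colon\md_G(\D_X)\longrightarrow\md_P(\D_U)\cong\md_H(\D_N)\cong\md_H(\D_{N^*}),\qquad \Phi(M)=\F(M|_N).
\]

\begin{proposition}\label{prop:key}
The functor $\Phi$ takes simples whose support contains $O$ to simples. If $S$ is simple with support $\ove O$, then for some character $\chi$ of $H/H^0$ we have
\[
\CC[N^*]\otimes\chi=\Phi(S)\subseteq\Phi(I_S)\subseteq\CC[N^*]_{h_x}\otimes\chi.
\]
\end{proposition}

\begin{proof}
Every submodule of a restriction $M|_U$ is the restriction of a submodule of $M$. This gives the first claim, and it shows that $\Phi(I_S)$ has socle $\Phi(S)$. The module $S|_N$ is supported at the origin, so $\Phi(S)=\CC[N^*]\otimes\chi$ for an irreducible representation $\chi$ of the abelian group $H/H^0$.

Let $\Omega\subseteq N^*$ be the open $H$-orbit. Restriction to $\Omega$ is exact and $\md_H(\D_\Omega)$ is semi-simple, so by adjunction $\CC[\Omega]\otimes\chi$ is injective in $\md_H(\D_{N^*})$. It contains the socle of $\Phi(I_S)$, hence $\Phi(I_S)\subseteq\CC[\Omega]\otimes\chi$.

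It remains to locate the poles of the rational functions in $\Phi(I_S)$. They lie in $\supp\Phi(M)$, where $M=I_S/S$. As $\Omega$ is a cone, the Euler operator is locally finite on $\Phi(M)$. So (D3) gives
\[
\supp\Phi(M)=\{\xi\in N^*:(0,\xi)\in\Ch(M|_N)\}=N_x^*\cap\Ch M.
\]
The second equality holds because $M$ pulls back to $\calO_P\boxtimes M|_N$ under the smooth map $P\times N\to U$. The left side misses $\Omega$, so $\ove{T_O^*X}$ is not a component of $\Ch M$. Hence $\supp\Phi(M)\subseteq\Sigma_x$. Poles occur along hypersurfaces, so they lie in $\{h_x=0\}$.
\end{proof}

We will check the following condition for every irreducible $X$:
\begin{equation}\label{eq:star}
\text{for every }x\in X,\text{ the polynomial }h_x\text{ is }1\text{ or irreducible.}\tag{$*$}
\end{equation}
If $h_x$ is irreducible, then $\CC[N^*]_{h_x}/\CC[N^*]$ has a unique simple $\D$-submodule $L_x$. Indeed, each non-zero element of this quotient has the whole hypersurface as its support, and the quotient is simple away from the singular locus of the hypersurface. So any two non-zero submodules meet.

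\begin{corollary}\label{cor:forest}
Assume \eqref{eq:star}.
\begin{enumerate}
\item[(a)] The supports of the two ends of an edge of $\Gamma$ are strictly nested. We say that the edge \emph{starts} at the end with smaller support.
\item[(b)] Let $S$ and $\chi$ be as in Proposition \ref{prop:key}. At most one edge starts at $S$, and none does if $h_x=1$. If there is one and it ends at $T$, then $\Phi(T)\cong L_x\otimes\chi$.
\item[(c)] Each component of $\Gamma$ is a tree with exactly one vertex, its \emph{root}, at which no edge starts. The support of the root contains the supports of all vertices of the tree.
\item[(d)] The quiver $\Q$ is the double of $\Gamma$. Its relations are the $2$-cycles, together with the shortest path from $T$ to $S$ for all $S,T$ in the same tree with $[I_S:T]=0$. In particular, $[I_S:T]\leq1$ for all $S,T$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition \ref{prop:key}, $\Phi(I_S/S)$ is a torsion module, while $\Phi(T)$ is torsion-free for every simple $T$ with support $\ove O$. So no such $T$ occurs in $I_S/S$. Hence $[I_S:S]=1$, and no edge joins simples with equal supports. Suppose that neither of $\supp S$, $\supp T$ contains the other, and let $Y$ be their intersection. An extension of $T$ by $S$ has no factor supported in $Y$, so it is the intermediate extension of its restriction to $X\setminus Y$. That restriction splits, as the supports have become disjoint. This proves (a).

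The socle of $I_S/S$ contains one copy of $T$ for each edge between $S$ and $T$. The edges starting at $S$ thus give a direct sum of simple subobjects of $(\CC[N^*]_{h_x}/\CC[N^*])\otimes\chi$, and (b) follows.

A component with $v$ vertices and $c$ roots has $v-c$ edges by (b). Following edges from any vertex leads to a root by (a), so $c\geq1$. Connectedness forces $c=1$, and gives (c).

Since $[I_S:S]=1$ for all $S$, every cycle of positive length is zero in $\Q$. In the double of a tree, every path other than a shortest one contains a $2$-cycle. This gives (d).
\end{proof}

\subsection{Bernstein--Sato polynomials}

Recall that the Bernstein--Sato polynomial $b_f(s)$ of $f\in\CC[X]$ is the monic generator of the ideal of those $b(s)$ for which $b(s)f^s\in\D_X[s]f^{s+1}$.

\begin{proposition}\label{prop:count}
Assume \eqref{eq:star}. Let $f$ be an irreducible $G$-semi-invariant such that $b_f$ has $r$ distinct zeros, and $\CC[X]_ff^a$ is equivariant for each zero $a$. Suppose that $\Gamma$ has at most $r$ edges. Then, up to isolated vertices, $\Q$ consists of one copy of $\AAA_{k+1}$ for each coset $a+\ZZ$ that contains exactly $k\geq1$ zeros. The vertices of this copy are the factors of the module $\CC[X]_ff^a$. This module is uniserial, and the supports of its factors decrease strictly from the socle to the top.
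\end{proposition}

\begin{proof}
The first step follows \cite[Proposition 4.9]{LW}. Since $G$ has a dense orbit, each power of $f$ in $\CC[X]_ff^a$ spans the semi-invariants of its weight. Suppose that $\Theta f^{a+1}=f^a$ for some $\Theta\in\D_X$. By complete reducibility we may take $\Theta$ semi-invariant, of weight opposite to that of $f$. Then $\Theta f^{s+1}=b(s)f^s$ for a polynomial $b$ with $b(a)=1$, so $b_f(a)\neq0$. Hence the zeros $a_1>\dots>a_k$ in a coset, together with $a_0=a_1+1$, give a strictly increasing chain
\begin{equation}\label{eq:chain}
0\subsetneq\D_Xf^{a_0}\subsetneq\D_Xf^{a_1}\subsetneq\dots\subsetneq\D_Xf^{a_k}=\CC[X]_ff^{a_k}.
\end{equation}
The last equality holds because $b_f$ has no smaller zero in the coset.

This module is torsion-free of rank one, so its socle $S$ is simple with full support. It embeds in $I_S$, so its factors are distinct vertices of the tree with root $S$. That tree has therefore at least $k$ edges. Different cosets give different monodromy around $\{f=0\}$, hence different roots and different trees. We have found at least $r$ edges. So there are no others, each of these trees has exactly $k$ edges, and \eqref{eq:chain} is a composition series.

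A submodule of $\D_Xf^{a_i}$ not contained in $\D_Xf^{a_{i-1}}$ maps onto the simple quotient. It then contains a semi-invariant with the weight of $f^{a_i}$, and so contains $f^{a_i}$. Thus the module is uniserial. Consecutive factors of a uniserial module are adjacent in $\Gamma$, so the tree is a line with its root $S$ at one end, and supports decrease along it. The other end occurs in $I_S$. By \eqref{eq:sym} both end-to-end paths are non-zero, and so are their subpaths. The only relations are therefore the $2$-cycles.
\end{proof}

\section{The quivers of irreducible spherical vector spaces}\label{sec:main}

Two representations are \emph{geometrically equivalent} if a linear isomorphism identifies the images of the two groups. We arrange Kac's classification \cite{Kac} (see also \cite[Section 11]{HU}) in four families.

\begin{theorem}[Kac]\label{thm:list}
If $X$ is irreducible, then the action of $\widehat G$ is geometrically equivalent to one of the following, with the scalars adjoined:
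\begin{enumerate}
\item[(I)] $\GL_m\otimes\GL_n$ $(m\neq n)$, $\ \bigwedge^2\GL_n$ $(n$ odd$)$, $\ \Sp_{2n}$, $\ \Spin_{10}$;
\item[(II)] $\Sym^2\GL_r$, $\ \GL_r\otimes\GL_r$, $\ \bigwedge^2\GL_{2r}$, $\ \mathrm E_6$;
\item[(III)] $\SO_n$ $(n\geq4)$, $\ \mathrm G_2$, $\ \Spin_7$, $\ \Spin_9$, $\ \Sp_{2n}\otimes\GL_2$ $(n\geq2)$;
\item[(IV)] $\Sp_{2n}\otimes\GL_m$, where $m=3$ and $n\geq2$, or $m\geq4$ and $n=2$.
\end{enumerate}
\end{theorem}

Here is the theorem of L\H{o}rincz and Walther.

\begin{theorem}\label{thm:main}
Let $X$ be an irreducible spherical vector space for a connected reductive group $G$. Then $\md_G(\D_X)\cong\rep(\Q)$, where, apart from isolated vertices, $\Q$ is
\begin{enumerate}
\item[(a)] $\AAA_3^c$, if the action is geometrically equivalent to $\Sp_4\otimes\GL_3$;
\item[(b)] $\EEE$, if the action is geometrically equivalent to $\Sp_4\otimes\GL_4$;
\item[(c)] a disjoint union of quivers $\AAA_n$ in all other cases.
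\end{enumerate}
Outside case \textup{(b)}, $\md_G(\D_X)$ has finitely many indecomposable objects up to isomorphism.
\end{theorem}

The last assertion follows from the others by Lemma \ref{lem:finite}. Before treating the four families, we make two reductions.

First, the three cases are distinguished by $\widehat G$. Indeed, the image of $G$ is $\widehat G$ or its derived group. The Borel subgroups of $\Sp_4\times\SL_3$ and $\Sp_4\times\SL_4$ have dimensions $11$ and $15$, so they have no open orbit in $\CC^{12}$ and $\CC^{16}$.

Second, it is enough to prove (c) for a finite connected cover of $G$. The kernel of the cover is central and acts on equivariant modules by $\D_X$-linear maps, and $\md_G(\D_X)$ is the direct factor on which it acts trivially. So the quiver for $G$ is a union of components of the quiver for the cover. In families (II) and (III) there is a semi-invariant $f$ such that the zeros of $b_f$ lie in $\frac12\ZZ$. There we pass to a cover on which the weight of $f$ is a square, so that the equivariance hypothesis of Proposition \ref{prop:count} holds.

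\subsection{The semi-simple cases}

In family (I), each $N_x^*$ has a $\widehat G_x$-orbit whose complement contains no hypersurface. For rectangular matrices, $N_x^*=\Hom(\operatorname{coker}x,\ker x)$ consists of non-square matrices. For skew-symmetric matrices, $N_x^*=\bigwedge^2\ker x$ with $\dim\ker x$ odd. In both cases take the elements of maximal rank. For $\Sp_{2n}$ the non-zero vectors form one orbit, in $X$ and in $X^*$. For $\Spin_{10}$ the non-open orbits, in $X$ and in $X^*$, are the origin and the pure spinors, of codimension $5$ \cite[Section 13]{HU}. At a pure spinor, a subgroup $\SL_5$ of the stabilizer is transitive on the non-zero vectors of $N_x^*=\CC^5$.

By \eqref{eq:miss} every $h_x$ equals $1$. So all vertices are isolated, by Corollary \ref{cor:forest}.

\subsection{Determinants}\label{subsec:det}

In family (II), $X$ is the Jordan algebra of Hermitian $r\times r$ matrices over the complex composition algebra of dimension $d=1,2,4,8$ respectively, with $r=3$ if $d=8$. We recall its classical structure \cite{FK}, \cite[Sections 11 and 13]{HU}. The orbits $O_0,\dots,O_r$ are given by rank. At $x=\operatorname{diag}(1_i,0_{r-i})$, the conormal space is the algebra of the same type and size $r-i$, and the stabilizer is transitive on its invertible elements. For a suitable $B$, the irreducible $B$-semi-invariants are the leading principal minors $f_1,\dots,f_r$. By \cite{Kimura} and \cite[Corollary 2.5.10]{Gyoja}, the determinant $f=f_r$ has
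\[
b_f(s)=\prod_{k=0}^{r-1}\Bigl(s+1+\frac{kd}2\Bigr).
\]

By \eqref{eq:miss}, each $h_x$ divides a determinant, so \eqref{eq:star} holds. The next lemma shows that $\Gamma$ has at most $r$ edges, and Proposition \ref{prop:count} then settles this family.

\begin{lemma}
For each $i<r$, at most one edge starts at a simple with support $\ove O_i$.
\end{lemma}

\begin{proof}
For $O=O_i$ we have $U=\{f_1\cdots f_i\neq0\}$. Let $S,S'$ have support $\ove O_i$, and let edges starting at them end at $T,T'$. By Corollary \ref{cor:forest}(b), one and the same character of $H/H^0$ twists $\Phi(S)$ into $\Phi(S')$ and $\Phi(T)$ into $\Phi(T')$. It defines a rank one local system $\mathcal K$ on $U=P\times_HN$ with
\[
S'|_U\cong S|_U\otimes\mathcal K,\qquad T'|_U\cong T|_U\otimes\mathcal K.
\]
So $T$ and $T'$ come from local systems on the same orbit $O_j$, where $j>i$. For $1\leq k\leq i$, the line
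\[
t\longmapsto\operatorname{diag}\left(1_{k-1},\begin{pmatrix}t&1\\1&0\end{pmatrix},1_{j-k-1},0_{r-j}\right),\qquad t\in\CC,
\]
lies in $O_j$. On it $f_k=t$, while the other $f_l$ with $l\leq i$ equal $\pm1$. Hence the circle $|t|=1$ is a meridian of $\{f_k=0\}$ in $U$. It is contractible in $O_j$, so $T$ and $T'$ have trivial monodromy along it, and therefore so does $\mathcal K$. These meridians generate $H_1(U,\ZZ)$. Thus $\mathcal K$ is trivial and $S\cong S'$, and the two edges coincide by Corollary \ref{cor:forest}(b).
\end{proof}

\subsection{Quadrics}\label{subsec:quad}

In family (III) we have $\dim X\geq4$, and a non-degenerate quadratic form $f$ is semi-invariant. The orbits are $\{f\neq0\}$, a dense orbit $O$ in the cone $C=\{f=0\}$, the origin, and at most one more. The extra orbit occurs for $\Spin_9$ and $\Sp_{2n}\otimes\GL_2$, where its codimension in $X$ is $5$ and $2n-1\geq3$ respectively \cite[Section 13]{HU}.

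By \eqref{eq:miss}, $h_0$ divides the dual quadric. On $O$ the conormal space is a line. At a point $x$ of the extra orbit $C$ is smooth, so $\Sigma_x=\CC\,df_x$ and $h_x=1$. Thus \eqref{eq:star} holds, and edges can start only at simples with support $C$ or $\{0\}$.

The manifold $C\setminus\{0\}$ is homotopy equivalent to the Stiefel manifold of $2$-frames in $\mathbb R^{\dim X}$, so it is simply connected. The same holds for $O$, whose complement in it has codimension at least $2$. Hence $C$ and $\{0\}$ support one simple each, and $\Gamma$ has at most two edges. Since $b_f(s)=(s+1)(s+\frac12\dim X)$, Proposition \ref{prop:count} settles this family.

We record a special case for later use. Let $q$ be a non-degenerate quadratic form on a space $V$ of even dimension at least $4$. For $\SO(V)\times\CC^*$ the only non-trivial component is one $\AAA_3$. The Fourier transform carries it to the same component for $V^*$, reversing it because $\F\calO_V=\delta$. Therefore:
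\begin{equation}\label{eq:quadric}
\parbox{0.85\textwidth}{$\CC[V]_q$ is uniserial of length three, and the Fourier transforms of its factors, from the socle up, have as supports the origin, a quadric cone, and $V^*$.}
\end{equation}

\subsection{The symplectic cases}

In family (IV), $X=\Hom(E,F)$, where $\dim E=m$ and $(F,\omega)$ is symplectic of dimension $2n$. For $x\in X$ put
\[
K=\ker x,\qquad W=\operatorname{im}x,\qquad R=W\cap W^\perp.
\]
By Witt's theorem, the orbit $O_{r,s}$ of $x$ is determined by $r=\dim W$ and the even number $s=r-\dim R$. Let $S_{r,s}$ be the simple given by the trivial local system on $O_{r,s}$, and $I_{r,s}$ its injective hull.

If $r<m$, then $O_{r,s}$ is simply connected, so $S_{r,s}$ is the only simple with support $\ove O_{r,s}$. Indeed, $O_{r,s}$ fibers over $\Sp(F)\cdot W$. The fiber consists of the surjections $E\to W$, whose complement in $\Hom(E,W)$ has codimension at least $2$. The base is simply connected because $\Sp(F)$ is, and the stabilizer of $W$ is connected, being an extension of $\GL(R)\times\Sp(W/R)\times\Sp(W^\perp/R)$ by a unipotent group.

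Use $\omega$ to identify $X^*$ with $E\otimes F=\Hom(E^*,F)$. This is a space of the same type, for which we use the same notation. A covector $\xi$ annihilates $\mathfrak{gl}(E)\cdot x$ if and only if $\xi\in E\otimes W^\perp$. It annihilates $\mathfrak{sp}(F)\cdot x$ if and only if $\eta(\xi):=(x\otimes1)\xi\in F\otimes F$ is skew-symmetric. The skew-symmetric tensors in $W\otimes W^\perp$ form $\bigwedge^2R$, so there is an exact sequence
\begin{equation}\label{eq:conormal}
0\longrightarrow K\otimes W^\perp\longrightarrow N_x^*\xrightarrow{\ \eta\ }\textstyle\bigwedge^2R\longrightarrow0.
\end{equation}
For $m=3$, the types $(3,2)$, $(3,0)$, $(2,2)$, $(2,0)$, $(1,0)$, $(0,0)$ thus have codimensions $0$, $3$, $2n-2$, $2n-1$, $4n-2$, $6n$, with $(3,0)$ absent if $n=2$. For $m\geq4$ the types are $(4,4)$, $(3,2)$, $(2,2)$, $(2,0)$, $(1,0)$, $(0,0)$.

\begin{lemma}\label{lem:hx}
We have $h_x=1$, with the following possible exceptions.
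\begin{enumerate}
\item[(i)] On $O_{2,0}$, $h_x$ divides the linear form $\eta$.
\item[(ii)] On $O_{1,0}$ for $m=3$, $h_x$ divides a quadratic form $q$ of rank $4n-4$ in $4n-2$ variables.
\item[(iii)] On the non-open orbits other than $O_{2,0}$ for $m=4$, $h_x$ divides a generic determinant.
\end{enumerate}
In particular, \eqref{eq:star} holds.
\end{lemma}

\begin{proof}
We exhibit a dense orbit in $N_x^*$ and apply \eqref{eq:miss}. For type $(3,0)$, the stabilizer acts through $\GL(W)$ on $N_x^*=\bigwedge^2W\cong\CC^3$, transitively away from $0$.

For type $(2,0)$ and $u\in\Hom(W,K)$, the element $1+ux\in\GL(E)$ fixes $x$ and adds $(u\otimes1)\eta(\xi)$ to $\xi$. If $\eta(\xi)\neq0$, this translates $\xi$ by an arbitrary element of $K\otimes W$. The quotient of $N_x^*$ by $K\otimes W$ is $\bigwedge^2W\oplus(K\otimes W^\perp/W)$. The second summand is zero if $n=2$, and otherwise it is the standard representation of a subgroup $\Sp_{2n-4}$ of the stabilizer. Together with the scalars, we get an orbit whose complement is the union of $\{\eta=0\}$ and, if $n>2$, a subspace of codimension $2n-4\geq2$.

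For the other types, $N_x^*=K\otimes W^\perp$. If $m\geq4$, then $\dim K-\dim W^\perp=m-4$. So $\GL(K)$ is transitive on the tensors of maximal rank, and their complement can contain a hypersurface only if $m=4$. Let $m=3$. For type $(3,2)$, $N_x^*=0$. For type $(2,2)$, $\Sp(W^\perp)$ is transitive on $N_x^*\setminus\{0\}$. For type $(0,0)$, all non-open orbits in $N_x^*=X^*$ have codimension at least $2$. For type $(1,0)$, $N_x^*$ consists of pairs $v_1,v_2\in W^\perp$, and by Witt's theorem those with $q=\omega(v_1,v_2)\neq0$ form one orbit.
\end{proof}

\begin{lemma}\label{lem:edge}
An edge starts at $S_{2,0}$ and ends at $S_{2,2}$. Moreover, $[I_{2,0}:S_{3,2}]=0$.
\end{lemma}

\begin{proof}
In the smooth variety $Y$ of maps of rank $2$, the orbit $O_{2,0}$ is a smooth divisor with complement $O_{2,2}$. So the (underived) $\D$-module direct image of $\calO_Y(*O_{2,0})$ in $X$ has socle $S_{2,2}$, and has $S_{2,0}$ as a factor. By \eqref{eq:sym}, $[I_{2,0}:S_{2,2}]\neq0$. The two simples lie in one tree, and $S_{2,0}$ is not its root by Corollary \ref{cor:forest}(c). Hence an edge starts at $S_{2,0}$, and its other end occurs in $I_{2,0}$.

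The module $\CC[N^*]_\eta$ has length two. By Proposition \ref{prop:key}, $S_{2,0}$ and $S_{2,2}$ are therefore the only factors of $I_{2,0}$ whose support contains $O_{2,0}$. Both claims follow.
\end{proof}

We now read off $\Q$ from Corollary \ref{cor:forest}.

\medskip
\noindent\textbf{Case 1:} $m>4$. By Lemma \ref{lem:hx}, the edge just found is the only one. We get $\AAA_2$.

\medskip
\noindent\textbf{Case 2:} $m=4$. By Section \ref{subsec:det} for $\GL_4\otimes\GL_4$, the module $\CC[X]_{\det}$ is uniserial, with one factor for each rank. It is $G$-equivariant, so $\Gamma$ contains a line with the consecutive vertices
\[
\delta=S_{0,0},\quad S_{1,0},\quad S_{2,2},\quad S_{3,2},\quad S_{4,4}=\calO_X,
\]
and all shortest paths along this line are non-zero. Lemma \ref{lem:edge} attaches $S_{2,0}$ to the middle vertex. Only five simples lack full support, so there are no further edges. The Fourier transform carries this tree to the same tree for $X^*$, reversing the line and fixing $S_{2,0}$. Hence $[I_{2,0}:S_{3,2}]=0$, applied to $X^*$, gives $[I_{2,0}:S_{1,0}]=0$. These two vanishings and \eqref{eq:sym} give the remaining relations of $\EEE$.

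\medskip
\noindent\textbf{Case 3:} $m=3$. By Lemma \ref{lem:hx}, the only other possible edge starts at $S_{1,0}$. To see that it exists, note that by (D3) the support of $\F S_{1,0}$ contains the conormal spaces $K\otimes W^\perp$ of $O_{1,0}$, and hence the orbit of type $(2,2)$ in $X^*$. The only simples whose support contains that orbit are $S_{2,2}$ and $\calO_{X^*}$, since the open orbit has complement of codimension at least $2$. As $S_{1,0}\neq\delta$, we get $\F S_{1,0}=S_{2,2}$, so $S_{1,0}$ is not isolated. No edge starts at $\delta$, so an edge starts at $S_{1,0}$. Let $T$ be its other end.

Apply Proposition \ref{prop:key} at $O_{1,0}$. By Lemma \ref{lem:hx}(ii), $\Phi(I_{1,0})$ is a $\D$-submodule of $\CC[V]_q\boxtimes\calO_{\CC^2}$, where $N^*=V\oplus\CC^2$ and $q$ is non-degenerate on $V=\CC^{4n-4}$. By \eqref{eq:quadric}, $I_{1,0}|_N$ is uniserial of length at most three. The supports of its factors in $N$, from the socle up, form an initial segment of the list
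\begin{equation}\label{eq:three}
\{0\},\qquad\text{a cone of codimension }3,\qquad\text{a linear subspace of codimension }2.
\end{equation}
The second factor is $T|_N$, so $\supp T$ has codimension $3$.

If $n\geq3$, then $\supp T=\ove O_{3,0}$. The two edges are disjoint, and we get two copies of $\AAA_2$.

If $n=2$, then $T=S_{2,0}$, and the tree is the line $S_{1,0},S_{2,0},S_{2,2}$. The support of $S_{2,2}$ is the variety of $4\times3$ matrices of rank at most $2$. It has codimension $2$ and is singular along $O_{1,0}$. Its intersection with $N$ thus has codimension $2$ and is singular at the origin, so it is not in the list \eqref{eq:three}. Hence $[I_{1,0}:S_{2,2}]=0$, and by \eqref{eq:sym} we get $\AAA_3^c$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Concluding remarks}\label{sec:remarks}

Irreducibility of $X$ plays no role in Section \ref{sec:tech}. Thus Proposition \ref{prop:key} holds for every spherical vector space, and the quiver is a doubled forest whenever \eqref{eq:star} holds. Some such condition is necessary: for $(\CC^*)^2$ acting on $\CC^2$, the polynomial $h_0$ has two factors and $\Gamma$ is a square.

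The proof also gives the sizes of all components that contain an arrow. It never has to list the isolated vertices, which is why few fundamental groups appear in it. For such lists, and for the tameness of $\EEE$, neither of which is part of Theorem \ref{thm:main}, we refer to \cite{LW}.

\end{document}
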